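\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Short proofs of (non)uniqueness for contact discontinuities]{One turbulent wedge and two shocks make a contact discontinuity for 2-D isentropic Euler non-unique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isentropic Euler, contact discontinuity, vortex sheet, non-uniqueness, convex integration, relative entropy.}
\subjclass[2020]{Primary 35L65; Secondary 35A02, 35Q31, 76N15}

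\begin{document}

\begin{abstract}
Krupa and Sz\'ekelyhidi proved, with computer assistance and a specially constructed pressure law, that a contact discontinuity for the two-dimensional isentropic Euler system can give rise to infinitely many bounded admissible weak solutions. Horimoto later gave an analytic proof, based on convex integration with a relaxed energy flux. Both proofs use three turbulent regions.

We show that one turbulent region with zero mean velocity, placed between two ordinary shocks, is enough, and that the energy flux need not be relaxed. For $p(\rho)=\rho^2$ the theorem then follows from the standard convex integration lemma and a three-row table of integers. The same construction handles every $C^1$ pressure law with $p'>0$ and every contact discontinuity.

We also give a short, direct proof of the companion theorem that the contact discontinuity is unique among one-dimensional solutions.
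\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for isentropic gas dynamics in the plane,
\begin{equation}\label{system}
\begin{cases}
\partial_t\rho+\dv_x(\rho v)=0,\\
\partial_t(\rho v)+\dv_x(\rho v\otimes v)+\nabla_x[p(\rho)]=0,\\
(\rho,v)(\cdot,0)=(\rho^0,v^0).
\end{cases}
\end{equation}
Here $x=(x_1,x_2)\in\R^2$, the unknowns are the density $\rho>0$ and the velocity $v=(v_1,v_2)$, and the pressure law satisfies $p'>0$. The internal energy $\epsilon$ is defined by $p(\rho)=\rho^2\epsilon'(\rho)$, up to an irrelevant constant, and the total energy is $E=\rho\epsilon(\rho)+\frac12\rho|v|^2$. Solutions are required to obey the \emph{entropy inequality}
\begin{equation}\label{entropy}
\partial_tE+\dv_x\big[(E+p(\rho))v\big]\le0 .
\end{equation}

It is convenient to treat mass, momentum and energy together. Their densities and their fluxes in the directions $x_1$ and $x_2$ are
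\begin{equation}\label{QGF}
Q=(\rho,\rho v_1,\rho v_2,E),\quad G=v_1Q+p(\rho)(0,1,0,v_1),\quad F=v_2Q+p(\rho)(0,0,1,v_2).
\end{equation}
For $a,b\in\R^4$ we write $a\succeq b$ if $a_i=b_i$ for $i=1,2,3$ and $a_4\ge b_4$. An \emph{admissible weak solution} is a pair $(\rho,v)\in L^\infty(\R^2\times(0,\infty))$ such that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\R^2}\big(Q\,\partial_t\varphi+G\,\partial_{x_1}\varphi+F\,\partial_{x_2}\varphi\big)\,dx\,dt+\int_{\R^2}Q(\rho^0,v^0)\,\varphi(x,0)\,dx\succeq0
\end{equation}
for all nonnegative $\varphi\in C_c^\infty(\R^2\times[0,\infty))$. The first three components of \eqref{weak} are the usual weak form of \eqref{system}, and the fourth is that of \eqref{entropy}.

In the \emph{Riemann problem} the data take a constant value $(\rho_+,v_+)$ for $x_2>0$ and a constant value $(\rho_-,v_-)$ for $x_2<0$. They form a \emph{contact discontinuity}, or vortex sheet, if
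\begin{equation}\label{contact}
\rho_+=\rho_->0,\qquad v_{+2}=v_{-2},\qquad v_{+1}\ne v_{-1}.
\end{equation}
Admissible weak solutions are preserved by the Galilean transformations, which replace $(\rho,v)(x,t)$ by $(\rho,v-a)(x+at,t)$. The choice $a=\frac12(v_++v_-)$ reduces \eqref{contact} to
\begin{equation}\label{data}
\rho_\pm=\rho_0>0,\qquad v_\pm=(\pm U,0),\qquad U\neq0 .
\end{equation}

The first Riemann data with infinitely many admissible weak solutions were found by Chiodaroli, De Lellis and Kreml \cite{CDK}. They built on the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS} and on Sz\'ekelyhidi's treatment of the incompressible vortex sheet \cite{Sz}. Their method starts from a \emph{fan subsolution}, a piecewise constant function of $x_2/t$ which solves the equations up to a Reynolds stress. In the ``turbulent'' wedges, where this stress is positive definite, convex integration replaces it by oscillations of the velocity. For polytropic gases it is now known that uniqueness fails when the classical Riemann solution contains a shock \cite{CK,MK,BCK}, and holds when that solution consists of rarefactions only \cite{CC,FK}.

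The single contact discontinuity remained open for another decade after \cite{CDK}, because no subsolution was known. Krupa and Sz\'ekelyhidi \cite[Theorem 1.1]{KS} found one by computer. They proved that for some smooth $p$ with $p,p'>0$, some data of the form \eqref{contact} have infinitely many bounded admissible weak solutions with density bounded away from zero. Horimoto \cite{H} then proved this by hand for all data \eqref{data} and all positive $C^1$ pressure laws with $p'>0$.

Our purpose is to give a simpler proof. We obtain the theorem of Krupa and Sz\'ekelyhidi in the following explicit form.

\begin{theorem}[Non-uniqueness for a contact discontinuity]\label{thm:non}
Let $p(\rho)=\rho^2$. The Riemann data $\rho_\pm=6$, $v_\pm=(\pm13,0)$ have infinitely many bounded admissible weak solutions on $\R^2\times[0,\infty)$ whose density takes only the values $3$, $6$ and $12$.
\end{theorem}

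These particular numbers only serve to shorten the verification. In Appendix \ref{app} the same construction gives Horimoto's theorem in full. We also reprove the second main result of \cite{KS}.

\begin{theorem}[Uniqueness in one dimension, {\cite[Theorem 1.2]{KS}}]\label{thm:uni}
Let $p\colon(0,\infty)\to\R$ be differentiable with $p'>0$. Let $(\rho,v)$ be a bounded admissible weak solution with Riemann data satisfying \eqref{contact}. If $(\rho,v)$ is independent of $x_1$ and $\inf\rho>0$, then $(\rho,v)=(\rho_\pm,v_\pm)$ almost everywhere in $\{\pm(x_2-v_{+2}t)>0\}$.
\end{theorem}

\subsection{Some comments on the proofs}

\subsubsection{Theorem \ref{thm:non}: Non-uniqueness}
We let the sheet open into a turbulent wedge in which the gas is at rest on average. The kinetic energy of the shear pays for the oscillations. The gas in the wedge is lighter than its surroundings, so the wedge pushes the surplus mass outward like a piston and drives an ordinary shock into each half-plane; see Figure \ref{fig}. By symmetry only two interfaces have to be checked, and one of them is that shock.

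\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=0.85cm,y=2.8cm]
\fill[gray!20] (0,0)--(-4,1)--(4,1)--cycle;
\draw[->] (-7.3,0)--(7.3,0) node[right]{$x_2$};
\foreach \s in {-6,-4,4,6} \draw (0,0)--(\s,1) node[above]{\footnotesize $x_2=\s t$};
\node at (0,0.68) {$\rho=3,\ |v|^2=124$};
\node at (4.3,0.87) {$12$};
\node at (-4.3,0.87) {$12$};
\node at (5,0.22) {$\rho=6,\ v=(13,0)$};
\node at (-5,0.22) {$\rho=6,\ v=(-13,0)$};
\end{tikzpicture}
\caption{The solutions of Theorem \ref{thm:non} in the $x_2$-$t$ plane. Only the shaded wedge is turbulent. In the two thin layers, $\rho=12$ and $v=\pm(13,3)$.}\label{fig}
\end{figure}

Both earlier proofs also have four interfaces, but all three regions between them are turbulent. In \cite{KS} the resulting algebraic system is solved numerically and corrected by a quantitative inverse function theorem, and the pressure law is then interpolated. The closest work to ours is \cite{H}. It uses Markfelder's extension of convex integration \cite{M}, in which the energy flux is an additional unknown, and it solves five inequalities in six parameters by successive choices. Several features of our ansatz are already there: the point symmetry, the light central region with zero mean velocity, and the continuity of the tangential velocity across the outer interfaces. The idea of attaching a classical wave to a turbulent wedge through an auxiliary state appears in Markfelder and Klingenberg \cite{MK}, for data whose classical solution contains a shock.

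What we add is that the two outer layers can be exact constant states. Their Reynolds stresses, their subsolution inequalities and the free energy fluxes then all disappear, and one $2\times2$ matrix is left to be made positive definite. The only result we quote is Lemma \ref{lem:ci} below. It concerns a single constant state of the incompressible system, and it also underlies the proof in \cite{KS}.

\subsubsection{Theorem \ref{thm:uni}: Uniqueness}
As in \cite{KS}, the ingredients are the mass coordinate and the relative entropy of Dafermos \cite{D} and DiPerna \cite{DP}. The proof in \cite{KS} passes to Lagrangian coordinates by Wagner's theorem \cite{W}, and then applies weak/strong stability to smoothed shear profiles. We use the mass coordinate only inside a test function. This lets us compare directly with the discontinuous profile, and neither of those two results is needed.

\subsection{Plan of the paper}
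Section \ref{sec:ci} states the convex integration lemma and reduces non-uniqueness to two jump conditions. Theorems \ref{thm:non} and \ref{thm:uni} are proved in Sections \ref{sec:non} and \ref{sec:uni}. Appendix \ref{app}, which is not needed for either, treats general pressure laws and data.

\section{The input from convex integration}\label{sec:ci}

Let $\mathcal S_0^{2\times2}$ be the space of symmetric trace-free $2\times2$ matrices.

\begin{lemma}[{\cite[Lemma 3.7]{CDK}}]\label{lem:ci}
Suppose that $\tilde v\in\R^2$, $\tilde u\in\mathcal S_0^{2\times2}$ and $C>0$ satisfy $\tilde v\otimes\tilde v-\tilde u<\frac C2\Id$, and let $\Omega\subset\R^2\times\R$ be open and nonempty. Then there are infinitely many $(z,u)\in L^\infty(\R^2\times\R;\R^2\times\mathcal S_0^{2\times2})$ which vanish outside $\Omega$, solve $\dv_xz=0$ and $\partial_tz+\dv_xu=0$ in $\mathcal D'(\R^2\times\R)$, and satisfy
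\[
(\tilde v+z)\otimes(\tilde v+z)-(\tilde u+u)=\tfrac C2\Id\quad\text{a.e. in }\Omega .
\]
\end{lemma}

We need only the case $\tilde v=0$. Given a symmetric positive definite matrix $R$, take $C=\tr R$ and $\tilde u=R-\frac C2\Id$. The last identity then reads $u=z\otimes z-R$ in $\Omega$. So $u$ is determined by $z$, and $|z|^2=\tr R$ there. Hence there are infinitely many bounded fields $z$, vanishing outside $\Omega$, with
\begin{equation}\label{z}
|z|^2=\tr R\ \text{ a.e. in }\Omega,\qquad \dv_xz=0,\qquad\partial_tz+\dv_x\big(z\otimes z-R\mathbf 1_\Omega\big)=0,
\end{equation}
where the two equations hold on all of $\R^2\times\R$.

Gas with constant density $\rho_*$ and velocity $z$ has the constant energy $E_*=\rho_*\epsilon(\rho_*)+\frac12\rho_*\tr R$. We now show that in \eqref{weak} it acts as a constant state with
\begin{equation}\label{star}
Q_*=(\rho_*,0,0,E_*),\qquad F_*=\big(0,\ \rho_*R_{12},\ \rho_*R_{22}+p(\rho_*),\ 0\big).
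\end{equation}

\begin{proposition}[Reduction to two jump conditions]\label{prop}
Let $\rho_0,\rho_1,\rho_*>0$, $U\ne0$, $w\in\R$ and $0<\nu<s$, and let $R$ be symmetric and positive definite. Let $Q_0,F_0$ and $Q_1,F_1$ be the values of $Q,F$ at the states $(\rho_0,(U,0))$ and $(\rho_1,(U,w))$. Assume that
\begin{equation}\label{jumps}
\nu(Q_1-Q_*)\succeq F_1-F_*,\qquad s(Q_0-Q_1)\succeq F_0-F_1 .
\end{equation}
Then for each of the infinitely many $z$ in \eqref{z}, with $\Omega=\{|x_2|<\nu t\}$, the pair
\begin{equation}\label{solution}
(\rho,v)=\begin{cases}
(\rho_*,z)&\text{if }|x_2|<\nu t,\\
(\rho_1,\pm(U,w))&\text{if }\nu t<\pm x_2<st,\\
(\rho_0,\pm(U,0))&\text{if }st<\pm x_2
\end{cases}
\end{equation}
is a bounded admissible weak solution with the data \eqref{data}.
\end{proposition}

\begin{proof}
Put $G_*=(0,\rho_*R_{11}+p(\rho_*),\rho_*R_{12},0)$. Let $\bar Q,\bar G,\bar F$ equal $Q_*,G_*,F_*$ in $\Omega$ and $Q,G,F$ elsewhere. In the mass, momentum and energy components, the differences $Q-\bar Q$ and $(G-\bar G,F-\bar F)$ form the density--flux pairs
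\[
(0,\ \rho_*z),\qquad\big(\rho_*z,\ \rho_*(z\otimes z-R\mathbf 1_\Omega)\big),\qquad\big(0,\ (E_*+p(\rho_*))z\big).
\]
By \eqref{z}, each pair has zero space-time divergence on $\R^2\times\R$, and each vanishes for $t<0$. So they contribute nothing to \eqref{weak}, even when $\varphi(\cdot,0)\ne0$, and we may replace $Q,G,F$ by $\bar Q,\bar G,\bar F$.

These are piecewise constant functions of $x_2/t$, and $\bar Q$ has initial value $Q(\rho^0,v^0)$. After integration by parts, the left side of \eqref{weak} becomes
\begin{equation}\label{sum}
\sum_{\sigma\in\{\pm\nu,\pm s\}}\big(\sigma[\bar Q]_\sigma-[\bar F]_\sigma\big)\,\Phi(\sigma),\qquad\Phi(\sigma)=\int_0^\infty\!\!\int_\R\varphi(x_1,\sigma t,t)\,dx_1\,dt\ge0,
\end{equation}
where $[\,\cdot\,]_\sigma$ is the limit from $x_2>\sigma t$ minus the limit from $x_2<\sigma t$. The coefficients at $\nu$ and $s$ are $\succeq0$ by \eqref{jumps}.

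Let $D=\operatorname{diag}(1,-1,-1,1)$. Reversing the velocity maps $(Q,F)$ to $(DQ,-DF)$, and this map fixes $(Q_*,F_*)$. Hence the coefficient at $-\sigma$ is $D$ times the coefficient at $\sigma$, so it is also $\succeq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:non}}\label{sec:non}

We have $p(\rho)=\rho^2$ and $\epsilon(\rho)=\rho$. In Proposition \ref{prop} take
\[
(\rho_*,\rho_1,\rho_0)=(3,12,6),\quad (U,w)=(13,3),\quad(\nu,s)=(4,6),\quad R=\begin{pmatrix}91&-52\\-52&33\end{pmatrix}.
\]
The matrix $R$ is positive definite, since $\tr R=124$ and $\det R=299$. Formulas \eqref{QGF} and \eqref{star} give
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
i&Q_i&F_i\\\hline
{*}&(3,\ 0,\ 0,\ 195)&(0,\ -156,\ 108,\ 0)\\
1&(12,\ 156,\ 36,\ 1212)&(36,\ 468,\ 252,\ 4068)\\
0&(6,\ 78,\ 0,\ 543)&(0,\ 0,\ 36,\ 0)
\end{array}
\]
Therefore
\begin{align*}
4(Q_1-Q_*)&=(36,624,144,4068)=F_1-F_*,\\
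6(Q_0-Q_1)&=(-36,-468,-216,-4014)\succeq(-36,-468,-216,-4068)=F_0-F_1 .
\end{align*}
This is \eqref{jumps}, and the theorem follows.\qed

\begin{remark}[Where the numbers come from]
Start from any admissible shock moving into the state $(\rho_0,(U,0))$, and any $\rho_*<\rho_0$. The three equations at the edge of the wedge determine $\nu$, $R_{22}$ and $R_{12}=-\nu U$, and the first two of these do not depend on $U$. The entry $R_{11}$ occurs only in the energy inequality, which allows $R_{11}=U^2-\mathrm{const}$; see \eqref{front} and \eqref{frontenergy}. So $R$ is positive definite for large $U$ as soon as $R_{22}>\nu^2$. In our example $\det R=33(U^2-78)-16U^2$, and $13$ is the first positive integer for which this is positive.
\end{remark}

\section{Proof of Theorem \ref{thm:uni}}\label{sec:uni}

A Galilean transformation preserves independence of $x_1$, so we may assume \eqref{data}. Write $y=x_2$ and $p_0=p(\rho_0)$. Integrating out $x_1$ gives \eqref{weak} on $\R\times[0,\infty)$, without the term $G$. The solution is bounded, so by mollification we may use Lipschitz test functions with bounded support. Double integrals below are over $\R\times(0,\infty)$.

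\step{1} \emph{The transported shear profile.}
Extend $(\rho,\rho v_2)$ by $(\rho_0,0)$ for $t<0$. The continuity equation then holds in $\mathcal D'(\R^2)$. Hence there is a Lipschitz function $M(y,t)$, the mass coordinate, with
\[
\partial_yM=\rho,\qquad\partial_tM=-\rho v_2,\qquad M(y,0)=\rho_0y .
\]
Set $V=U\sgn M$. Since $M$ is strictly increasing in $y$, we have $V^2=U^2$ almost everywhere.

Test the equation for $\rho v_1$ with $U\tanh(nM)\varphi$. The terms in which $M$ is differentiated cancel, because $\partial_tM+v_2\partial_yM=0$ almost everywhere. As $n\to\infty$, dominated convergence gives
\begin{equation}\label{cross}
\iint\rho v_1V\,(\partial_t\varphi+v_2\partial_y\varphi)\,dy\,dt+\int_\R\rho_0U^2\varphi(y,0)\,dy=0 .
\end{equation}

\step{2} \emph{Relative entropy.}
Let $h_0=\epsilon(\rho_0)+p_0/\rho_0$, and define
\begin{align*}
\eta&=\frac\rho2\big((v_1-V)^2+v_2^2\big)+\rho\int_{\rho_0}^\rho\frac{p(r)-p_0}{r^2}\,dr
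=E-\rho v_1V+\big(\tfrac12U^2-h_0\big)\rho+p_0,\\
q&=\big(\eta+p(\rho)-p_0\big)v_2 .
\end{align*}
Subtract \eqref{cross} from the entropy inequality and add $\frac12U^2-h_0$ times the continuity equation. The initial terms add up to $-\int p_0\varphi(y,0)\,dy=\iint p_0\,\partial_t\varphi\,dy\,dt$. Thus
\begin{equation}\label{relative}
\iint(\eta\,\partial_t\varphi+q\,\partial_y\varphi)\,dy\,dt\ge0\qquad\text{for all }\varphi\ge0 .
\end{equation}

The quotient $(p(r)-p_0)/(r-\rho_0)$ extends to a positive continuous function on $(0,\infty)$, and $\rho$ stays in a compact subset of $(0,\infty)$. So there are constants $c,C>0$ with
\[
\eta\ge c\big((\rho-\rho_0)^2+(v_1-V)^2+v_2^2\big),\qquad|p(\rho)-p_0|\le C|\rho-\rho_0| .
\]
As $v_2$ is bounded, it follows that $|q|\le L\eta$ for some constant $L$. The choice $\varphi=(K-|y|-(L+1)t)_+$ in \eqref{relative} now gives $\iint_{\{\varphi>0\}}\eta\,dy\,dt\le0$ for every $K>0$.

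Hence $\rho=\rho_0$, $v_2=0$ and $v_1=V$ almost everywhere. The first two identities give $M=\rho_0y$, and so $v_1=U\sgn y$.\qed

\appendix

\section{Arbitrary pressure laws and contact discontinuities}\label{app}

\begin{theorem}[Horimoto \cite{H}]
Let $p\in C^1(0,\infty)$ with $p'>0$. All Riemann data satisfying \eqref{contact} have infinitely many bounded admissible weak solutions with $\inf\rho>0$.
\end{theorem}

For a general pressure law a compressive shock may violate \eqref{entropy}. We therefore replace it by the classical composite wave obtained from a concave envelope (cf.\ \cite{We}), which we verify directly. As in \cite{H}, we first fix the central density and then make the wedge thin.

\begin{proof}
Assume \eqref{data}, and let $0<\rho_*<\rho_0<\rho_1$.

\step{1} \emph{The outer wave.}
Put $\tau_i=1/\rho_i$ and $g(\tau)=p(1/\tau)$, and let $\hat g\ge g$ be the concave envelope of $g$ on $I=[\tau_1,\tau_0]$. It is $C^1$, it agrees with $g$ at the endpoints, it is affine on each component of $\{\hat g>g\}$, and $\hat g'$ takes its values in $g'(I)\subset(-\infty,0)$. On $I$ define
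\[
m=\sqrt{-\hat g'},\qquad W(\tau)=\int_\tau^{\tau_0}m,\qquad\sigma(\tau)=W(\tau)+\tau m(\tau),
\]
and let $w=W(\tau_1)>0$. Since $d\sigma=\tau\,dm$, the function $\sigma$ is nondecreasing, and it is constant wherever $\hat g$ is affine. So its generalized inverse $T(\xi)=\tau_1+|\{\tau\in I:\sigma(\tau)<\xi\}|$ takes values in $\{\hat g=g\}$.

The outer wave is $(\rho,v)=(1/T,(U,W(T)))$ with $T=T(x_2/t)$. It equals $(\rho_1,(U,w))$ for $x_2<\sigma(\tau_1)t$ and $(\rho_0,(U,0))$ for $x_2>\sigma(\tau_0)t$. If $g$ is convex, as for $p=\rho^\gamma$, it is a single shock.

Let $Q(\tau)$ be the value of $Q$ at $(1/\tau,(U,W(\tau)))$, and let $\hat F=WQ+(0,0,\hat g,\hat gW)$, which equals $F$ where $\hat g=g$. We have $\tau Q=(1,U,W,\epsilon(1/\tau)+\frac12(U^2+W^2))$ and $\frac d{d\tau}\epsilon(1/\tau)=-g$. Since $W'=-m$ and $\hat g'=-m^2$,
\begin{equation}\label{wave}
\sigma Q'-\hat F'=m(\tau Q)'-(0,0,\hat g,\hat gW)'=\big(0,0,0,m(\hat g-g)\big)\succeq0 .
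\end{equation}
The wave is a superposition of jumps, because
\[
(Q,\hat F)(T(\xi))=(Q_1,F_1)+\int_I\mathbf 1_{\{\sigma(\tau)<\xi\}}\,(Q',\hat F')(\tau)\,d\tau .
\]
If $\nu<\sigma(\tau_1)$, we can use this wave and its image under $(x,v)\mapsto(-x,-v)$ in place of the two shocks in \eqref{solution}. By Fubini's theorem, the term at $s$ in \eqref{sum} becomes $\int_I(\sigma Q'-\hat F')\,\Phi(\sigma(\tau))\,d\tau$, which is $\succeq0$ by \eqref{wave}. The rest of the proof of Proposition \ref{prop} is unchanged. It remains to satisfy the first condition in \eqref{jumps} with $0<\nu<\sigma(\tau_1)$ and $R$ positive definite.

\step{2} \emph{The wedge.}
The three equations in that condition are solved by
\begin{equation}\label{front}
\nu=\frac{\rho_1w}{\rho_1-\rho_*}>0,\qquad R_{12}=-\nu U,\qquad R_{22}=\frac{p(\rho_1)-p(\rho_*)}{\rho_*}-\nu w .
\end{equation}
After division by the mass flux $\rho_*\nu=\rho_1(\nu-w)$, the inequality becomes
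\begin{equation}\label{frontenergy}
R_{11}+R_{22}\le U^2+w^2+2\big(\epsilon(\rho_1)-\epsilon(\rho_*)\big)-2p(\rho_1)\Big(\frac1{\rho_*}-\frac1{\rho_1}\Big).
\end{equation}
Take $R_{11}=U^2/2$. Since $R_{22}\le(p(\rho_1)-p(\rho_*))/\rho_*$, inequality \eqref{frontenergy} holds whenever $\rho_*$ and $\rho_1$ are close enough to $\rho_0$. Fix such a $\rho_*$ and let $\rho_1\downarrow\rho_0$. Then
\[
w\to0,\qquad\nu\to0,\qquad\sigma(\tau_1)\to\sqrt{p'(\rho_0)},\qquad R\to\operatorname{diag}\Big(\frac{U^2}2,\ \frac{p(\rho_0)-p(\rho_*)}{\rho_*}\Big).
\]
So for $\rho_1$ close to $\rho_0$ we have $\nu<\sigma(\tau_1)$, and $R$ is positive definite.
\end{proof}

\end{document}
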